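**Ordinary differential equations**

Claude

*Autonomous unpublished manuscript*

**Classical field theory**

# The nonexistence of closed forms for monopoles, vortices and scalar solitons

**Abstract.** We prove that the profiles of the 't Hooft–Polyakov monopole and of the Abrikosov–Nielsen–Olesen vortices have no closed form, in the sense of Painlevé, Nishioka and Umemura, for any positive coupling. The same holds for the Gross–Pitaevskii vortices, and for the radial solitons of every nonlinear analytic scalar field equation with a massive vacuum in dimensions 2, 3 and 4.

## 1. Introduction

The basic solitons of field theory are described by ordinary differential equations in the radial variable. This is the case for the vortex of Abrikosov [1] and Nielsen and Olesen [12], the superfluid vortex of Pitaevskii [17], the monopole of 't Hooft [7] and Polyakov [18], and Coleman's bounce [5].

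In 1975 Prasad and Sommerfield [19] solved the monopole equations in elementary functions when the Higgs self-coupling vanishes. No formula has been found for any positive coupling; see [6, 10] for numerical and asymptotic results. For the vortex in the plane no formula is known even at the self-dual coupling [15]. Scalar solitons in dimension greater than one are also commonly regarded as unsolvable [2]. To our knowledge, it has not been proved in these cases that a formula cannot exist. Inami, Minakami and Nitta [8] showed that the self-dual vortex equation fails the Painlevé test, but this does not exclude an explicit particular solution.

The question was given a precise meaning by Painlevé, and later by Nishioka [13] and Umemura [24]. A function is *reducible* if it can be obtained from rational functions by solving finitely many algebraic equations, linear differential equations and first order algebraic differential equations, and by substitution in abelian functions.

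Ziglin [25] observed that the lowest order terms of an invariant of a system must be preserved by the monodromy group of its variational equations. Morales-Ruiz, Ramis and Simó [11] extended this principle to the Galois groups of higher variational equations. Casale and Weil [4] used these groups to prove the irreducibility of the *general* solution of second order rational equations with non-solvable linearization. Recently Nogueira and Reis [14] obtained further obstructions for second order rational equations. One of them is the planar case of the condition in our Lemma 3.1.

These criteria do not settle the question for solitons. A soliton is one particular solution. Moreover, the gauge equations have order four, the scalar equation has an elementary linearization in odd dimensions, and its nonlinearity may be transcendental.

In this paper we give a criterion for systems of any order. We combine it with the fact that an exponentially decaying solution passes all its algebraic relations on to the vacuum.

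Section 2 contains the equations and the definition of reducibility. In Sections 3 and 4 we study the variational equations along the vacuum and their Galois groups. Section 5 gives the criterion. In Section 6 we prove the irreducibility of scalar solitons (Theorem 6.1), of the monopole and the gauged vortices for all positive couplings (Theorems 6.2–6.3), and of the superfluid vortices (Theorem 6.4). Section 7 discusses the limits of these results. One calculation is deferred to Appendix A.

## 2. The radial equations and the notion of closed form

A radial soliton of a scalar field in $\mathbb R^d$, $d\ge2$, is a nonzero solution, tending to $0$ as $r\to+\infty$, of
$$u''+\frac{d-1}{r}u'=f(u),\qquad f(u)=u+cu^{N-1}+O(u^N),\quad c\neq0,\quad N\ge3. \tag{2.1}$$
Here $f$ is holomorphic near $0$. Every nonlinear analytic $f$ with $f(0)=0$, $f'(0)>0$ takes this form after rescaling $r$.

The vortex equations are
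$$h''+\frac{h'}r=\frac{b^2h}{r^2}+\frac{\mu^2}{2}h(h^2-1),\qquad b''-\frac{b'}r=h^2b, \tag{2.2}$$
and the monopole equations are
$$h''+\frac{2h'}r=\frac{2b^2h}{r^2}+\frac{\mu^2}{2}h(h^2-1),\qquad b''=h^2b+\frac{b(b^2-1)}{r^2}. \tag{2.3}$$
The coupling $\mu>0$ is the ratio of the Higgs mass to the gauge boson mass. The solitons are the finite energy solutions with $h(0)=0$ and $(h,b)\to(1,0)$ at infinity. For the vortex $b(0)=n\ge1$ is the winding number, and for the monopole $b(0)=1$. For their existence see [3, 23].

The Gross–Pitaevskii vortex of degree $n\geq1$ solves
$$u''+\frac{u'}r-\frac{n^2}{r^2}u+u-u^3=0,\qquad u(0)=0,\quad u(\infty)=1. \tag{2.4}$$

We put $x=(u,y)$, $y=u'$, in the scalar cases, and $x=(\sigma,\sigma',b,b')$, $\sigma=h-1$, in the gauge cases. All four systems are Hamiltonian with time $r$. The momenta are the derivatives multiplied by monomials in $r$. Up to nonzero constant coefficients, the lowest non-quadratic terms of the four Hamiltonians are
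$$r^{d-1}u^N;\qquad r\sigma^3\ \text{ and }\ \sigma b^2/r;\qquad r^2\sigma^3\ \text{ and }\ \sigma b^2;\qquad ru^4. \tag{2.5}$$

If a solution of (2.1), (2.2) or (2.3) has the stated limit at infinity, the equations imply that its derivatives tend to zero. Then $x\to0$ and $x'=(\Lambda+o(1))x$ with a constant hyperbolic matrix $\Lambda$. By Perron's theorem, $x(r)$ decays exponentially.

Throughout, $k=\mathbb C(r)$, and $k\langle w\rangle$ is the differential field generated over $k$ by $w$.

**Definition 2.1** (see [4, 13, 24]). A function $w$ is *reducible* if $k\langle w\rangle$ embeds over $k$ in the last member of a finite tower of differential fields $k=K_0\subset K_1\subset\cdots$, in which each $K_{i+1}/K_i$ is finitely generated and of one of the following types:

a) it has transcendence degree at most one;

b) it is generated by the entries of an invertible matrix $Y$ such that $Y'Y^{-1}$ has entries in $K_i$;

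c) it is generated by a point $Y$ of a complex abelian variety whose logarithmic derivative is defined over $K_i$.

Otherwise $w$ is *irreducible*.

Thus any finite expression built from algebraic operations, indefinite integrals, exponentials, and Bessel, hypergeometric or elliptic functions is reducible. An element of an extension of type a) of $k\langle w\rangle$ is reducible whenever $w$ is.

## 3. The variational equations along the vacuum

We use Picard–Vessiot theory as presented in [20]. Consider a formal system
$$x'=F(r,x),\qquad F\in k[[x_1,\dots,x_m]]^m,\qquad F(r,0)=0, \tag{3.1}$$
whose coefficients are holomorphic in a common disc around a point $r_0$. Put $D=\partial_r+F\cdot\partial_x$. The maximal ideal of a power series ring is denoted by $\mathfrak m$.

Let $\Phi(r,\xi)=\Phi_1(r)\xi+\cdots$ be a general solution, that is, a formal series in $\xi\in\mathbb C^m$ which solves (3.1) and has $\Phi_1$ invertible. Its coefficients are holomorphic in the same disc. Those of degree at most $s$ generate the Picard–Vessiot field $L_s$ of the variational equations of order $s$ [4, 11]. Put
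$$L=\bigcup L_s,\qquad G_s=\mathrm{Gal}(L_s/k),\qquad G=\varprojlim G_s .$$
For $\tau\in G$ the series $\tau\Phi$ is again a general solution. Hence
$$\tau\Phi=\Phi\circ g_\tau$$
for a formal diffeomorphism $g_\tau$ with constant coefficients. This identifies $G_s$ with an algebraic group of $s$-jets.

The kernel of the surjection $G_s\to G_{s-1}$ consists of the jets $\mathrm{id}+v$, where $v$ runs over a vector space $\mathfrak g_s$ of homogeneous vector fields of degree $s$. Taking conjugates and commutators in $G$ shows that $\mathfrak g_s$ is a $G_1$-module and that $[\mathfrak g_s,\mathfrak g_t]\subset\mathfrak g_{s+t-1}$. The spaces $\mathfrak g_s$ are unaffected by changes, tangent to the identity, of $\xi$ over $\mathbb C$ or of $x$ over $k$.

For a Hamiltonian system we take $\Phi(r_0,\cdot)$ linear and symplectic. Then all $g_\tau$ are symplectic. Thus $\mathfrak g_{s}$ consists of the Hamiltonian fields $v_Q$ of a space $\mathfrak h_{s+1}$ of forms $Q$ of degree $s+1$, and $\{\mathfrak h_i,\mathfrak h_j\}\subset\mathfrak h_{i+j-2}$.

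**Lemma 3.1.** *Let the Hamiltonian be $H_2+H_N+O(|x|^{N+1})$, with $H_j$ homogeneous of degree $j$, and let $G_1$ be reductive. Let $U$ be a simple $G_1$-module occurring with multiplicity one in the forms of degree $N$ in $\xi$. If $U\not\subset\mathfrak h_N$, then the $U$-component of $H_N(r,\Phi_1\xi)$ has a $U$-valued primitive $P(r,\Phi_1\xi)$, where $P(r,x)$ is a form with coefficients in $k$.*

*Proof.* Variation of constants gives
$$\Phi=\Phi_1\bigl(\xi+v_R(\xi)+O(|\xi|^N)\bigr),\qquad R=\int_{r_0}^rH_N(t,\Phi_1(t)\xi)\,dt .$$
So $L_{N-2}=L_1$, the coefficients of $R$ generate $L_{N-1}$ over $L_1$, and
$$\mathfrak h_N=\{\tau R-R:\ \tau\in\mathrm{Gal}(L_{N-1}/L_1)\}.$$
If $U\not\subset\mathfrak h_N$, the projection of $\mathfrak h_N$ on $U$ vanishes. The component $R_U$ therefore has coefficients in $L_1$.

The group $G_1$ acts algebraically on the affine space of primitives $R_U+U$ by $Q\mapsto(\tau Q)\circ g_\tau^{-1}$. Being reductive, it has a fixed point $Q$. The coefficients of $P=Q\circ\Phi_1^{-1}$ are fixed by $G_1$, so they lie in $k$. $\square$

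**Lemma 3.2.** *Let $X,Y$ be a canonical pair of coordinates. If $X^N,Y^N\in\mathfrak h_N$ with $N\ge3$, then $X^j,Y^j\in\mathfrak h_j$ for infinitely many $j$.*

*Proof.* Bracketing $Y^N$ with $X^j$ a total of $N$ times gives a nonzero multiple of $X^{N(j-1)}$, and $N(j-1)>j$ for $j\ge3$. The same holds with $X$ and $Y$ exchanged. $\square$

## 4. The Galois groups of the systems (2.1)–(2.4)

We need two classical results, both contained in [9]. First, Bessel's equation of order $\nu$ has Galois group $SL_2$ unless $\nu-\frac12\in\mathbb Z$. The second is Ostrowski's theorem: if primitives of elements of a differential field $K$, adjoined without new constants, are algebraically dependent over $K$, then a nontrivial constant linear combination of them lies in $K$.

For the scalar equation put $a=d-1$ and
$$D_0=\partial_r+y\partial_u+(u-ay/r)\partial_y .$$
Call a form $Q(r,u,y)$ *exact* if $r^aQ=D_0(r^aP)$ for a form $P$ with coefficients in $k$. The next lemma is proved in Appendix A.

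**Lemma 4.1.** *Let $d$ be even and $N\ge3$.*

*a) The form $u^N$ is not exact if $d=2$, or if $4\nmid N$, or if $d=4$ and $N>4$.*

*b) For $d=4$ and any $\gamma\in\mathbb C$, the form $(r^2+\gamma)u^6$ is not exact.*

**Lemma 4.2.** *Consider the equation (2.1) with $d\le4$ or with $N$ odd, or the equation (2.4). In suitable canonical coordinates $\xi=(X,Y)$ we have $X^j,Y^j\in\mathfrak h_j$ for some $j\ge3$.*

*Proof. Case (1): $d$ is odd.* The linearized equation has the solutions $\kappa(r)$ and $\kappa(-r)$, where
$$\kappa(r)=e^{-r}\theta(r)/r^{d-2}.$$
The reverse Bessel polynomial $\theta$ has integer coefficients and odd constant term, and $\theta=1$ for $d=3$. In this basis $G_1=\mathbb C^*$ is diagonal, and the monomials of degree $N$ have distinct weights. By Lemma 3.1 and the symmetry $r\mapsto-r$, it suffices to show that $r^{d-1}\kappa^N$ has a nonzero residue at $0$.

Put $M=N(d-2)-d\ge0$ and $\theta^N=\sum c_ir^i$. The residue multiplied by $M!$ is
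$$\sum_{i\le M}c_i\,M(M-1)\cdots(M-i+1)\,(-N)^{M-i}.$$
For $d=3$ this equals $(-N)^M$. If $N$ is odd, then $M$ is even. In that case the term $i=0$ is odd and all the others are even.

*Case (2): $d$ is even and $(d,N)\ne(4,4)$.* Here $G_1=SL_2$, and the forms of degree $N$ make up a simple module. By Lemmas 3.1 and 4.1 a), all of them lie in $\mathfrak h_N$.

*Case (3): $d=N=4$.* Now $u^4$ is exact. Indeed, $D_0(r^3P)=-4r^3u^4$ for
$$P=r^3y^4+6r^2uy^3+(12r-2r^3)u^2y^2+(8-6r^2)u^3y+(r^3-3r)u^4 .$$
The canonical Lie transformation generated by a suitable multiple $\chi$ of $r^3P$ is defined over $k$ and removes $H_4$. The new Hamiltonian is
$$H_2+H_5+\bigl(H_6+\tfrac12\{H_4,\chi\}\bigr)+\cdots .$$
If $H_5\neq0$, it is a multiple of $r^3u^5$, and we conclude as in Case (2).

Otherwise the first non-quadratic term is $r^3(c'u^3P_y+c''u^6)$ with constants $c'\ne0$ and $c''$. One checks that
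$$u^3P_y+\tfrac15(18r^2+16)u^6=r^{-3}D_0(r^3\hat P),$$
where
$$\hat P=r^3u^4y^2+\tfrac{18}5r^2u^5y+\bigl(\tfrac{14}5r-r^3\bigr)u^6 .$$
By Lemmas 3.1 and 4.1 b), $\mathfrak h_6$ contains all sextic forms.

*Case (4): the equation (2.4).* Again $G_1=SL_2$. Suppose that $ru^4$ is the derivative of $rP$ along the linearized equation. Expand $P=r^jP_j+r^{j-1}P_{j-1}+\cdots$ at infinity, with $j\ge1$ and with $P_j\ne0$ if $j>1$.

The terms in $r^j$ give $P_j=c_0(u^2+y^2)^2$. The terms in $r^{j-1}$ give
$$(y\partial_u-u\partial_y)P_{j-1}+(j+1-y\partial_y)P_j=\delta_{j1}u^4 .$$
Averaging over the circle $u^2+y^2=1$, we obtain $(j-1)c_0=\frac38\delta_{j1}$, which is impossible. So $\mathfrak h_4$ contains all quartic forms. $\square$

In the gauge cases the linearized equations for $\sigma$ and $b$ decouple, and we take $\Phi_1$ block diagonal. Let $\xi_1=(X_1,Y_1)$ and $\xi_2=(X_2,Y_2)$ be the corresponding canonical pairs, and let $V_i$ be the span of $X_i,Y_i$.

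**Lemma 4.3.** *Consider (2.3) with $\mu>0$, or (2.2) with $\mu>0$, $\mu\neq1$. Then*

*a) $G_1=\mathbb C^*\times SL_2$ for (2.3), and $G_1=SL_2\times SL_2$ for (2.2);*

*b) $S^3V_1\subset\mathfrak h_3$;*

*c) $S^4V_2\subset\mathfrak h_4$.*

*Proof.* a) For the monopole, the first linearized equation has the solutions $e^{\pm\mu r}/r$. The second is $b''=(1-r^{-2})b$. Its solutions are $\sqrt r$ times modified Bessel functions of order $i\sqrt3/2$, so its group is $SL_2$. Since $\mathbb C^*$ and $SL_2$ have no common nontrivial quotient, $G_1$ is their product.

For the vortex put $A=b'/r$ and $\Delta=\partial_r^2+r^{-1}\partial_r$. The linearized equations become
$$\Delta\sigma=\mu^2\sigma,\qquad \Delta A=A,\qquad b=rA'. \tag{4.1}$$
Both have group $SL_2$. If $G_1$ were not the product, Goursat's lemma would make their symmetric squares isomorphic. Their exponential rates at infinity are $\{0,\pm2\mu\}$ and $\{0,\pm2\}$, so this would force $\mu=1$.

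In both cases the forms of a given degree make up a multiplicity free $G_1$-module.

b) For the monopole, each coefficient of $r^2\sigma^3$ is a nonzero multiple of some $e^{j\mu r}/r$ and has a nonzero residue. For the vortex, use Lemma 4.1 a) with $d=2$, $N=3$, after rescaling $r$. In both cases Lemma 3.1 gives the assertion.

c) If $V_1\otimes S^2V_2\subset\mathfrak h_3$, then $\mathfrak h_4$ contains $\{X_1X_2^2,Y_1X_2^2\}=X_2^4$, and hence $S^4V_2$. Suppose from now on that $V_1\otimes S^2V_2\not\subset\mathfrak h_3$.

*The monopole.* By Lemma 3.1, for $\lambda=\mu$ or $\lambda=-\mu$ the form $e^{\lambda r}b^2/r$ has a primitive $pb'^2+p_1bb'+p_0b^2$ with coefficients in $e^{\lambda r}k$. Eliminating $p_1$ and $p_0$ gives
$$\tfrac12p'''-2p'+\frac{2p'}{r^2}-\frac{2p}{r^3}=\frac{e^{\lambda r}}r .$$
Write $p=e^{\lambda r}q$. Then $q$ is a Laurent polynomial. The indicial polynomial at $0$ is $\frac12(j-1)(j^2-2j+4)$, so $q$ has order $1$ or $2$ at $0$. Thus $q$ is a polynomial of positive degree.

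The roots of $\frac12\lambda^3-2\lambda$ are simple. Hence the left side, divided by $e^{\lambda r}$, has degree $\deg q$ or $\deg q-1$ at infinity. This degree is nonnegative, while the right side gives $-1$. So this case does not occur.

*The vortex.* In this paragraph and the next, $\sigma$ and $A$ solve (4.1). By Lemma 3.1, $r\sigma A'^2$ is the derivative of a form over $k$ which is linear in $\sigma,\sigma'$ and quadratic in $A,A'$. We claim that $\mu^2\in\{2,4\}$. We have
$$\bigl(r\sigma AA'-\tfrac12r\sigma'A^2\bigr)'=r\sigma A'^2+\bigl(1-\tfrac12\mu^2\bigr)r\sigma A^2 .$$
So for $\mu^2\ne2$ the form $r\sigma A^2$ also has a primitive $P$ of this kind. Its coefficients are Laurent polynomials.

Put $\bar\sigma=r\sigma'$, $\bar A=rA'$ and $\mathcal N=\bar\sigma\partial_\sigma+\bar A\partial_A$, and write $P=\sum r^jP_j(\sigma,\bar\sigma,A,\bar A)$. Then
$$(j+\mathcal N)P_j+(\mu^2\sigma\partial_{\bar\sigma}+A\partial_{\bar A})P_{j-2}=\delta_{j2}\,\sigma A^2 .$$
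Since $\mathcal N$ is nilpotent, $P_j=0$ for $j<0$ and for $j=1$. Moreover $P_0$ lies in the kernel of $\mathcal N$, which is spanned by $\bar\sigma\bar A^2$ and $\bar A(\sigma\bar A-\bar\sigma A)$. Hence, in the variables $\sigma,\sigma',A,A'$, the form $P$ is a polynomial in $r$ divisible by $r^2$. Its leading coefficient in $r$ must then be annihilated by
$$\sigma'\partial_\sigma+\mu^2\sigma\partial_{\sigma'}+A'\partial_A+A\partial_{A'} .$$
The eigenvalues of this operator are $\pm\mu$ and $\pm\mu\pm2$. Therefore $\mu=2$, which proves the claim.

Put $\epsilon=0$ if $\mu^2=2$ and $\epsilon=1$ if $\mu^2=4$. Then $\psi=\frac12(A^2+\epsilon rAA')$ satisfies $\Delta\psi-\mu^2\psi=A'^2$. Fix $\xi_2$ and the corresponding $A$. We can choose $\xi_1$ so that the formal solution $\Phi(r,t^2\xi_1,t\xi_2)$ of (2.2) has
$$\sigma=t^2\psi+\cdots,\qquad b=tb_1+t^3b_3+\cdots,\qquad b_1=rA'.$$
The second equation of (2.2) gives
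$$\Bigl(\frac{b_1b_3'-b_1'b_3}{r}\Bigr)'=2r\psi A'^2=\Bigl(\frac\epsilon2-\frac13\Bigr)rA^4+\Bigl(\frac{rA^3A'}3+\frac{\epsilon r^2(2A^2A'^2-A^4)}4\Bigr)'. \tag{4.2}$$

Assume that $S^4V_2\not\subset\mathfrak h_4$. An element $\mathrm{id}+v_Q$ of $\mathrm{Gal}(L_3/L_2)$ adds $t^3\Phi_1v_Q(0,\xi_2)$ to this solution, modulo $t^4$. The $b$-component of this term depends only on the $S^4V_2$-component of $Q$, which is zero. So $b_3\in L_2$. By (4.2), $rA^4$ has a primitive in $L_2$ for every $A$.

By the proof of Lemma 3.1, $L_2$ is generated over $L_1$ by primitives of the functions $r\sigma^3$, where $\sigma$ solves (4.1). Consider the $G_1$-module $L_1/L_1'$ of elements of $L_1$ modulo derivatives. By Ostrowski's theorem, the span of the classes of the $rA^4$ is contained in the span of the classes of the $r\sigma^3$. The first span is a quotient of $S^4V_2$ and the second is a quotient of $S^3V_1$. Hence the first is zero, and every $rA^4$ has a primitive in $L_1$. The fixed point argument of Lemma 3.1 now shows that $u^4$ is exact for $d=2$. This contradicts Lemma 4.1. $\square$

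## 5. A criterion of irreducibility

We return to the general system (3.1). In this section we pass to lowest order terms, as in [25], and replace unipotent transformations by vector fields, as in [22, §6]. The *initial form* of a series is its lowest nonzero homogeneous part.

**Lemma 5.1.** *Let $I\subset k[[x]]$ be stable under $D$, and let $\tilde I\subset L[[\xi]]$ be the ideal generated by the series $P(\Phi)$, $P\in I$.*

*a) The ideal $J=\tilde I\cap\mathbb C[[\xi]]$ generates $\tilde I$ and is $G$-stable.*

*b) Suppose that $X^j,Y^j\in\mathfrak h_j$ for a canonical pair $X,Y$. If a $G$-stable ideal of $\mathbb C[[\xi]]$ contains a nonzero series in $X,Y$ alone, then it contains series with initial forms $X^l$ and $Y^l$ for some $l$.*

*Proof.* a) Modulo $\mathfrak m^s$, the ideal $\tilde I$ is a finite dimensional $L$-space stable under differentiation of coefficients. Its reduced echelon basis therefore has constant entries. Since ideals of $L[[\xi]]$ are closed, passing to the limit gives $\tilde I=JL[[\xi]]$. Hence $\tau\tilde I=\tilde I$. On the other hand $\tau(P(\Phi))=P(\Phi)\circ g_\tau$, so $\tau\tilde I=\tilde I\circ g_\tau$.

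b) Let $Q$ have initial form $Q_0$, and let $g=\mathrm{id}+v+\cdots\in G$. Then $Q\circ g-Q$ equals $vQ_0$ plus terms of higher degree. Take $v=X^{j-1}\partial_Y$ and repeat this as long as the result is nonzero. We end with a multiple of a power of $X$. The same argument applies to $Y$. $\square$

**Proposition 5.2.** *Suppose that there are vectors $e_i$ spanning $\mathbb C^m$ and nonzero linear forms $\ell_i$ with $\ell_i(e_i)=0$ such that, for each $i$,*
$$\ell_i(\xi)^se_i\in\mathfrak g_s\quad\text{for infinitely many }s. \tag{5.1}$$
*Then every $w\in k[[x]]\setminus k$ is irreducible with respect to the derivation $D$.*

*Proof.* Put $E=k\langle w\rangle$. Two subfields of a differential field are called *free* if they are algebraically independent over $k$. We first prove the following assertion.

$(*)$ *Let $K$ be a differential field, finitely generated over $k$ and free from $E$. If $z$ is algebraic over $KE$ and $z'$ is algebraic over $K(z)$, then $z$ is algebraic over $K$.*

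*Step 1: an invariant symmetric differential.* Suppose that $z$ is transcendental over $K$. The ring $K\otimes_kk[[x]]\subset K[[x]]$ is a domain. By freeness, $KE$ embeds in its fraction field $\mathcal F$. The derivations $D$ and $\partial_i=\partial/\partial x_i$ extend to the algebraic closure of $\mathcal F$. The $\partial_iz$ are not all zero, for otherwise the minimal polynomial of $z$ over $\mathcal F$ would have coefficients in $K$.

Introduce variables $\eta$ with $D\eta=F_x\eta$, and put $\omega=\sum\partial_iz\,\eta_i$. Since $Dz$ is algebraic over $K(z)$,
$$D\omega=\sum\partial_i(Dz)\,\eta_i=\lambda\omega,\qquad\lambda\in\mathcal F(z).$$
Multiply the conjugates of $\omega$ over $\mathcal F$ and clear denominators. We obtain a nonzero form $W(x,\eta)$ of positive degree in $\eta$, with coefficients in $K\otimes_kk[[x]]$, such that
$$DW\wedge W=0. \tag{5.2}$$
This notation means that the two forms in $\eta$ are proportional, that is, all $2\times2$ minors of their coefficients vanish.

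*Step 2: removal of new constants.* Only finitely many elements of $K$ occur in $W$. Choose a finitely generated $\mathbb C[r]$-algebra $S\subset K$, stable under differentiation, which contains them and the inverse of one nonzero Taylor coefficient of $W$. Such an algebra exists: adjoin generators of $K$ and invert a common denominator of their derivatives.

There is a homomorphism $S\to\mathbb C$ which sends $r$ to a point $r_1$ of our disc. Taylor's formula extends it to a differential homomorphism $Sk\to\mathbb C((r-r_1))$. This preserves (5.2) and the condition $W\neq0$. We may therefore assume that $K$ and $L$ both lie in $\mathbb C((r-r_1))$.

The field $K\cap L$ is finitely generated, so it lies in some $L_{s_0}$. We have $\mathrm{Gal}(KL/K)=\mathrm{Gal}(L/K\cap L)$. Hence, for every $s>s_0$ and $v\in\mathfrak g_s$, there is $\tau\in\mathrm{Gal}(KL/K)$ with $g_\tau=\mathrm{id}+v+\cdots$.

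*Step 3: the action of the group.* Put $\tilde W(\xi,\zeta)=W(\Phi,\Phi_\xi\zeta)$. By (5.2), the ratios of its coefficients with respect to $\zeta$ have zero derivative in $r$. Expanded as iterated Laurent series in $\xi$, they have constant coefficients, so they are fixed by $\tau$. Since $\tau\tilde W=g_\tau^*\tilde W$, it follows that
$$(g_\tau^*\tilde W-\tilde W)\wedge\tilde W=0 .$$
Let $W_0$ be the initial form of $\tilde W$ in $\xi$. The lowest order terms of this identity give
$$\mathcal L_vW_0\wedge W_0=0, \tag{5.3}$$
where $\mathcal L_v$ is the Lie derivative. By linearity, (5.3) holds for all $v\in\bigoplus_{s>s_0}\mathfrak g_s$.

Choose $\xi^0\in\mathbb C^m$ with $W_0(\xi^0,\cdot)\neq0$ and all $\ell_i(\xi^0)\ne0$. Take exponents $t>s>s_0$ as in (5.1), and put
$$v=\bigl(\ell_i^t-\ell_i(\xi^0)^{t-s}\ell_i^s\bigr)e_i .$$
This field vanishes at $\xi^0$, and its linear part there is a nonzero multiple of $\ell_i(\zeta)e_i$. By (5.3), $W_0(\xi^0,\zeta)$ is an eigenvector of the operator $\ell_i(\zeta)\,e_i\cdot\partial_\zeta$. This operator is nilpotent, so $e_i\cdot\partial_\zeta W_0(\xi^0,\zeta)=0$ for every $i$. This is impossible for a nonzero form of positive degree. Assertion $(*)$ is proved.

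*Step 4: towers.* The following reduction is Nishioka's [13]. Suppose that $E$ lies in the last member $\Omega$ of a tower as in Definition 2.1. We show by induction that every $K_i$ is free from $E$. For a step of type a) this follows from $(*)$.

For a step $K_i(Y)$ of type b) or c), take a copy $K_i(\tilde Y)$ in a differential extension of $\Omega$, algebraically independent from $\Omega$ over $K_i$. This copy is free from $E$. The coordinates of $\tilde Y^{-1}Y$, respectively of $Y-\tilde Y$, are constants. Adjoining them one at a time consists of steps of type a), and the resulting field contains $K_i(Y)$.

Thus $\Omega$ is free from its subfield $E$. So $w$ is algebraic over $k$, which forces $w\in k$. $\square$

## 6. Nonexistence of closed forms

**Theorem 6.1.** *Let $d\in\{2,3,4\}$, and let $f$ be any nonlinear function holomorphic near $0$ with $f(0)=0$ and $f'(0)>0$. Then every nonzero solution of $u''+(d-1)u'/r=f(u)$ which tends to $0$ as $r\to+\infty$ is irreducible. The same holds for every $d\ge2$ if the first nonlinear term of $f$ has even degree.*

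*Proof.* Normalize the equation as in (2.1). Let $B\subset k[[u,y]]$ be the smallest $D$-stable $k$-algebra containing $u$. Its elements are finite sums of products of a rational function and a convergent series. They can therefore be evaluated along the solution for large $r$. Let $I$ be the kernel of this evaluation.

Suppose that $I\neq0$. By Lemmas 4.2 and 5.1, $\mathfrak m^s\subset\tilde I+\mathfrak m^{s+1}$ for some $s$. In the coordinates $x$, the image of $\tilde I$ modulo $\mathfrak m^{s+1}$ is obtained from the image of $I$ by extending scalars from $k$ to $L$. Hence each monomial of degree $s$ in $x$ differs from an element of $I$ by an element of $B\cap\mathfrak m^{s+1}$. Along the solution this gives
$$|x(r)|^s\le Cr^{C}|x(r)|^{s+1}$$
for some constant $C$ and all large $r$. This is impossible, because $x(r)$ does not vanish and decays exponentially.

So $I=0$, and the differential field of the solution is the fraction field of $B$. Lemmas 4.2 and 3.2 give (5.1), and Proposition 5.2 applies. $\square$

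**Theorem 6.2.** *Let $(h,b)$ solve (2.3) with $\mu>0$, or (2.2) with $\mu>0$, $\mu\ne1$. Suppose that $(h,b)\to(1,0)$ as $r\to+\infty$ and that $b\not\equiv0$. Then $h$ and $b$ are irreducible.*

*Proof.* The first equation gives $b^2\in k\langle h\rangle$, so it suffices to treat $b$.

Let $I\subset k[x]$ be the ideal of polynomials vanishing along the solution. It is prime and $D$-stable. If $P\in I$, then the rational function $P(r,0)$ is exponentially small, hence zero. So $I\subset\mathfrak m$, and the ideal $J$ of Lemma 5.1 is proper.

Let $\mathfrak p$ be a minimal prime over $J$. The groups $G_s$ are connected by Lemma 4.3 a), and they permute the finitely many minimal primes modulo $\mathfrak m^{s+1}$. Thus $\mathfrak p$ is $G$-stable. We claim that
$$I=\{P\in k[x]:\ P(\Phi)\in\mathfrak pL[[\xi]]\}. \tag{6.1}$$
Indeed, there are $Q\in\mathbb C[[\xi]]\setminus\mathfrak p$ and $s$ such that $Q\mathfrak p^s\subset J$. If $P$ belongs to the right side, then $QP(\Phi)^s\in\tilde I$, while $Q\notin\tilde I$. But $L[[x]]$ is flat over $k[x]$, so an element outside $I$ is not a zero divisor modulo $\tilde I$. Hence $P\in I$. The other inclusion is clear.

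All elements of $G$ commute with the involution $\iota:\xi_2\mapsto-\xi_2$, which comes from the symmetry $b\mapsto-b$. The kernels of the maps $G_s\to G_{s-1}$ are vector groups. By the Levi decomposition, the factor $SL_2$ of $G_1$ acting on $\xi_2$ lifts successively to all $G_s$, and hence to $G$. By complete reducibility, a formal change of $\xi$ tangent to the identity makes the action of $SL_2\times\{1,\iota\}$ linear. We use these coordinates.

The $b$-component of $\Phi$ is odd under $\iota$, so it lies in the ideal $(X_2,Y_2)$. Since $b\notin I$, (6.1) shows that $\mathfrak p$ does not contain both $X_2$ and $Y_2$. By $SL_2$-invariance it contains neither. The ideal $\mathfrak p$ is prime and stable under $X_2\partial_{Y_2}$ and $Y_2\partial_{X_2}$. It is therefore stable under $\partial_{X_2}$ and $\partial_{Y_2}$. By Taylor's formula, it is generated by $\mathfrak q=\mathfrak p\cap\mathbb C[[X_1,Y_1]]$.

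If $\mathfrak q\neq0$, Lemmas 4.3 b) and 5.1 b) show that $\mathfrak q$ has finite codimension. Being prime, it then equals $(X_1,Y_1)$. Two cases remain.

*Case (1): $\mathfrak p=0$.* Then $I=0$, and the solution generates the field $k(x)$. Lemmas 4.3 and 3.2, applied to both canonical pairs, give (5.1). By Proposition 5.2, $b$ is irreducible.

*Case (2): $\mathfrak p=(X_1,Y_1)$.* The formal surface $x=\Phi(r,0,\xi_2)$ is a graph $(\sigma,\sigma')=\Theta(b,b')$. Since $G$ preserves the plane $\xi_1=0$, it fixes the coefficients of $\Theta$. They therefore lie in $k$, and they are holomorphic in our disc.

Substituting $\Theta$ in the equation for $b$ gives a planar system of the form (3.1). By (6.1), this substitution embeds the differential ring $k[x]/I$ in $k[[b,b']]$. The group of the planar system is the restriction of $G$ to $\xi_1=0$. It satisfies (5.1) by Lemmas 4.3 c) and 3.2. Proposition 5.2 again shows that $b$ is irreducible. $\square$

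**Theorem 6.3.** *For every $\mu>0$, both profiles of the 't Hooft–Polyakov monopole are irreducible. For every $\mu>0$ and every $n\ge1$, both profiles of the Abrikosov–Nielsen–Olesen vortex are irreducible.*

*Proof.* Only the vortex with $\mu=1$ is not covered by Theorem 6.2. By Taubes' theorem [21], a finite energy solution at this coupling satisfies the first order equations. For $n\geq1$ these are
$$rh'=bh,\qquad 2b'=r(h^2-1).$$
Hence $u=\log h^2$ solves $u''+u'/r=e^u-1$, and it is irreducible by Theorem 6.1. Since $u'=2h'/h=2b/r$, neither $h$ nor $b$ is reducible. $\square$

**Theorem 6.4.** *For every $n\ge1$, the Gross–Pitaevskii vortex (2.4) is irreducible.*

*Proof.* Let $I\subset k[u,y]$ be the prime ideal of relations of the solution. By Lemmas 4.2 and 3.2 and Proposition 5.2, it suffices to prove that $I=0$. Otherwise $I$ is principal or maximal.

Let $I=(P)$ with $P\neq0$. Give $u,y$ the weights $1,2$. Then $D$ raises weights by at most one, so $DP=(\lambda_0+\lambda_1u)P$ with $\lambda_i\in k$. The polynomial
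$$Q=P(u,y)P(-u,-y)-P(0,0)^2$$
is nonzero, lies in $\mathfrak m$, and satisfies $DQ=2\lambda_0Q$. Apply Lemma 5.1 to the ideal $(Q)$. The initial form of $Q(\Phi)$ then divides both $X^l$ and $Y^l$, a contradiction.

Let $I$ be maximal, so that the solution is an algebraic function. The substitution $z=\frac32r^{2/3}$, $u=\sqrt2\,r^{-1/3}w$ gives
$$w_{zz}=2w^3+\beta(z)w,\qquad\beta=\frac{9n^2-1}{4z^2}-\frac{2z}3 .$$
Consider a branch of $w$ at a point $z_1\neq0$, and write $t=z-z_1$, $\beta=\sum\beta_jt^j$. A bounded branch has bounded derivative, so it is holomorphic by Cauchy's theorem.

An unbounded branch begins with $\pm t^{-1}$. A later term $t^e$ of its Puiseux series enters the equation with the factor $(e-3)(e+2)$. Therefore
$$\pm w=t^{-1}-\tfrac16\beta_0t-\tfrac14\beta_1t^2+O(t^3),$$
and the terms of order $t$ in the equation give $\beta_2=0$. This is false, since $\beta''$ does not vanish.

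So all branches of $u$ are holomorphic on $\mathbb C^*$, and $u$ is a Laurent polynomial in a root of $r$. As it is bounded on $(0,\infty)$, it is constant. This contradicts the boundary conditions. $\square$

## 7. Final remarks

For $\mu=0$ the monopole is $b=r/\sinh r$, $h=\coth r-1/r$. By Theorem 6.3, this solution of Prasad and Sommerfield is the only member of the family that has a closed form.

Theorem 6.1 covers the ground state of $\Delta Q-Q+Q^p=0$ in $\mathbb R^d$ for all $d\ge2$ and all subcritical integers $p\ge2$, including the Townes soliton. It also covers the decaying solutions of the cylindrical and spherical Poisson–Boltzmann equations. It applies as well to bounces and Q-balls in dimensions 2, 3 and 4, for every potential that is analytic and not quadratic near a nondegenerate vacuum.

The conditions $d\geq2$, $f'(0)>0$ and analyticity cannot be omitted. For $d=1$ the function $\sqrt2/\cosh r$ solves the equation with $f=u-u^3$. For $d=3$ the function $(1+r^2/3)^{-1/2}$ solves it with the massless nonlinearity $f=-u^5$. In any dimension $e^{-r^2/2}$ solves it with the non-analytic nonlinearity $f=-u(d+2\log u)$.

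We have not proved Theorem 6.1 for all $f$ when $d\ge5$, and we have not treated non-integer powers. Definition 2.1 concerns finite expressions in the variable $r$. Our results do not exclude infinite series, parametric representations, or formulas involving other irreducible functions. For example, when $d=2$ and $f=\sinh u$, the solution is expressed through a third Painlevé transcendent.

## Appendix A. The proof of Lemma 4.1

Here $a=d-1$ is odd. Put $q=1$ in case a), and $q=r^2+\gamma$, $N=6$ in case b). Suppose that $P=\sum p_i(r)u^{N-i}y^i$ has rational coefficients and satisfies
$$D_0P+\frac arP=qu^N. \tag{A.1}$$
In terms of the coefficients, this reads
$$p_i'-(i-1)\frac arp_i+(N-i+1)p_{i-1}+(i+1)p_{i+1}=\delta_{i0}\,q. \tag{A.2}$$
The $p_i$ are Laurent polynomials. We have $p_N\neq0$, since otherwise (A.2) gives $P=0$. As $q$ is even, we may assume after averaging that $P(-r,u,-y)=-P(r,u,y)$.

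*Step 1: $p_N$ is divisible by $r^{N-1}$.* Suppose that its order at $0$ is $j\le N-2$. For $i\ge1$ the number $(j-N+i)-(i-1)a$ is negative. Descending induction in (A.2) then shows that $p_i$ has order $j-N+i$. In particular $p_1$ has a pole.

Let $\varphi$ be the even entire solution of $\varphi''+a\varphi'/r=\varphi$ with $\varphi(0)=1$. Then $\beta=P_y(r,\varphi,\varphi')$ has a pole at $0$. Differentiating (A.1) with respect to $y$ and to $u$, and eliminating $P_u$, we find
$$\beta''+\frac ar\beta'-\beta=-Nq\varphi^{N-1}.$$
This equation also has a solution holomorphic at $0$. The difference is a solution of the homogeneous equation which is meromorphic at $0$ and has a pole there. This is impossible, since a Bessel function of the second kind of integer order contains a logarithm.

*Step 2: the degree at infinity.* Write $P=r^jP_j+r^{j-1}P_{j-1}+\cdots$ with $P_j\neq0$. By Step 1, $j\ge N-1\ge\deg q+2$. With $D_\infty=y\partial_u+u\partial_y$, equation (A.1) gives
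$$D_\infty P_j=0,\qquad D_\infty P_{j-1}+(j+a-ay\partial_y)P_j=0 .$$
The first equation shows that $N=2n$ is even and that $P_j=c_0(y^2-u^2)^n$ with $c_0\ne0$. Modulo the image of $D_\infty$, which does not contain $P_j$, we have $y\partial_yP_j\equiv nP_j$. Hence
$$j=a(n-1). \tag{A.3}$$
For $a=1$ this contradicts $j\ge2n-1$. In general $p_N$ is an odd function of degree $j$, so $n$ is even. This proves b), and it proves a) except when $a=3$ and $n\ge4$.

*Step 3: the case $a=3$, $n\geq4$.* Let $\kappa_\pm=e^{\pm r}r^{-3/2}(1+O(1/r))$ be the formal solutions of the linearized equation at infinity. By [16, 10.40.6], $r^3\kappa_+\kappa_-=T(r^{-2})$, where
$$T(z)=1-\sum_{i\ge1}\alpha_iz^i,\qquad\alpha_1=\frac38,\qquad\rho_i:=\frac{\alpha_{i+1}}{\alpha_i}=\frac{(2i-1)(2i+1)(2i+3)}{8(i+1)} .$$
The form $\Gamma=r^6(\kappa_+y-\kappa_+'u)(\kappa_-y-\kappa_-'u)$ satisfies $D_0\Gamma=0$. So $P-c_0r^{-3}\Gamma^n$ is a formal solution of (A.1) of degree less than $3n-3$ in $r$.

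The derivation of (A.3) applies to every formal solution of degree at least $2$. Hence this degree is at most $1$, and
$$p_N=c_0r^{3n-3}T(r^{-2})^n+O(r).$$
By Step 1, $p_N$ has no term in $r^{n-1}$. Therefore the coefficient of $z^{n-1}$ in $T^n$ vanishes.

Expand $T^n$ by the binomial theorem. The $\rho_i$ increase, so a product of $l$ factors $\alpha_i$ whose indices add up to $n-1$ is at most $\alpha_1^{l-1}\alpha_{n-l}$. The contribution of the $l$-th term to our coefficient is thus bounded in absolute value by
$$t_l=\binom nl\binom{n-2}{l-1}\alpha_1^{l-1}\alpha_{n-l},\qquad1\le l\le n-1,$$
with equality for $l=1$.

We have $\rho_i\ge\frac{15}{16}i^2$ for all $i\geq1$. With $i=n-1-l\geq1$, this gives
$$\frac{t_{l+1}}{t_l}=\frac{i(i+1)\,\alpha_1}{l(l+1)\,\rho_i}\le\frac25 .$$
Hence $\sum_{l\ge2}t_l\le\frac23t_1$, and the coefficient cannot vanish. This contradiction completes the proof of Lemma 4.1. $\square$
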